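# The size and topology of a flat no-boundary universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godet has proposed that the no-boundary state predicts long inflation when space is a 3-torus. We extend this result to all ten compact flat 3-manifolds and to general analytic slow-roll models, using a finite sum over saddles with common boundary data. In mini-superspace, the probability to start inflating at $\phi$ is proportional to $H(\phi)^{1-r}d\phi$, where $r$ counts the integers that label the smooth fillings. The torus is favored over every other flat topology by at least one power of $M_p/H$. We also express the distribution of the size of the universe through the scalar and tensor power spectra.

## 1 Introduction

On the 3-sphere, the no-boundary state [1] weights an inflationary history starting at $\phi_*$ by $\exp(24\pi^2M_p^4/V(\phi_*))$, and so predicts too little inflation [2]. Godet [3] observed that the 3-torus behaves differently. For an exponential potential, his sum over an $\mathrm{SL}(3,\mathbb Z)$ family of fillings gives

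$$dP\propto \frac{d\phi_*}{V(\phi_*)},\qquad \langle\mathcal N\rangle=\frac1{2\epsilon}\gtrsim250 . \tag{1.1}$$

That derivation leaves several problems. The potential is excluded by the CMB. The saddles are added at fixed $\phi_*$, although they then end on different boundary data. The sum diverges, and we will see that its analytic continuation has infinite norm. Finally, the torus is only one of ten compact flat 3-manifolds.

In this paper we treat all ten, for any analytic model with slow-roll parameters bounded by a small number $\delta$. We construct the saddles at fixed metric and inflaton on the reheating surface. Their prefactor follows from conservation of the WKB current, up to a function $f$ of the geometry of the bolt, the surface where space caps off. We leave $f$ free, apart from a short-distance cutoff. In units $M_p=1$, the probability for a universe of topology $M$ and size $e^{\mathcal N}$ is

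$$P_M(\mathcal N)\,d\mathcal N=K_M\,H(\phi)^{1-r}\,|d\phi|\;\big[1+O(\delta+H^{1/2})\big]. \tag{1.2}$$

Here $\phi$ is the inflaton value at which the dominant saddles start. The error is uniform in $\mathcal N$, and $K_M$ depends on $f$ but not on the model. With the labels of [4], the ten cases are as follows.

| Manifold | Smooth fillings | $r$ | $\langle\mathcal N\rangle$ for constant $\epsilon\le2\cdot10^{-3}$ |
|---|---|---|---|
| G1 (torus) | primitive vectors in $\mathbb Z^3$ | 3 | $\gtrsim250$ |
| G2, B1, B2 | primitive vectors in $\mathbb Z^2$ (with a parity condition and one extra filling for B1, B2) | 2 | $\gtrsim500$ |
| B3, B4 | one | 1 | flat distribution |
| G3, G4, G5, G6 | none | – | – |

The case $r=3$ puts the first formula in (1.1) on a finite and regulator-independent footing. The other cases are new, and they show that the state selects the torus among flat spaces. We will also see that $P_M(\mathcal N)$ decays at the rate $\frac12(1-n_s)+\frac{r-2}{16}r_T$, where $n_s$ is the scalar spectral index and $r_T$ the tensor-to-scalar ratio.

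As in [3], we work in mini-superspace and assume that these saddles contribute. We also assume that $f$ does not depend on the inflaton. Everything else is derived.

Toroidal no-boundary saddles in pure gravity appear in [5–8], and their Poincaré sum was analyzed in [9]. Complex slow-roll saddles on the sphere were studied in [10], and we use the boundary conditions of [2, 11]. The topological input is classical [12]. In particular, Anderson [13] noted that G1, G2, B1 and B2 are the flat manifolds with infinitely many Einstein Dehn fillings. Our averages over moduli rely on the formulas of Siegel and Rogers [14, 15].

## 2 Flat slow-roll inflation

We take

$$S=\int d^4x\sqrt{-g}\,\Big(\tfrac12R-\tfrac12(\nabla\phi)^2-V\Big)-\int d^3y\,\sqrt{g_3}\,K .$$

A model is specified by the Hubble rate $H(x)$ of its flat inflationary trajectory [16], where $x$ is the number of $e$-folds before reheating at $\phi_r$:

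$$\epsilon=\frac{d\ln H}{dx},\qquad\eta=\frac{d\ln\epsilon}{dx},\qquad\frac{d\phi}{dx}=-\sqrt{2\epsilon},\qquad V=(3-\epsilon)H^2 .$$

We assume that $\epsilon>0$ for real $x$, and that $\epsilon$ is holomorphic and nonzero in the half-strip

$$\Sigma=\{\mathrm{Re}\,x>-1,\ |\mathrm{Im}\,x|<5\},\qquad\text{with}\quad|\epsilon|,|\eta|\le\delta\ \text{ on }\Sigma . \tag{2.1}$$

This also defines $V$ at the complex field values that we need. Examples are exponential potentials (constant $\epsilon$), hilltops ($\epsilon\propto e^{-\nu x}$) and plateaus ($\epsilon\propto(x+x_1)^{-2}$).

Throughout, $\delta$ is smaller than an absolute constant, and $x_0=5+\ln(1/\delta)$. Implied constants, and constants written $c$, depend on neither the model nor the size of the universe.

### 2.1 Mini-superspace for flat manifolds

Let $M=\mathbb R^3/\Gamma$ be the reheating surface. We write its volume as $\mathcal V=e^{3\mathcal N}/H_r^3$, with $H_r=H(0)$.

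A filling shrinks the circle generated by a translation $n\in\Gamma$, of length $\beta$. It is smooth when two conditions hold:

- The linear part of every element of $\Gamma$ maps $n$ to $\pm n$.
- The group $\Gamma/\langle n\rangle$ acts freely on the plane transverse to $n$.

The bolt is the quotient of this plane, so it is a torus or a Klein bottle. We identify $n$ with $-n$, and write points of $\mathbb R^3$ as $(y_1,y_2,y_3)=(p,y_3)$.

**G1.** Every primitive lattice vector gives a filling, with a torus as bolt.

**G2.** The group is generated by a plane lattice $\Lambda$ and the screw motion $(p,y_3)\mapsto(-p,y_3+L)$. If $n$ is along the axis, the screw has a fixed point on the transverse plane. If $n$ is a primitive vector $t\in\Lambda$, the screw acts as a glide reflection, and the bolt is a Klein bottle.

**B1, B2.** The generators are $(p+t_1,-y_3)$, $(p,y_3+L)$, and either $(p+t_2,y_3)$ for B1 or $(p+t_2,y_3+L/2)$ for B2. Let $\Lambda=\langle t_1,t_2\rangle$. There is one filling with $n$ along $y_3$, whose bolt is a torus.

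Otherwise $n$ is parallel to a primitive vector $t=m_1t_1+m_2t_2$. For odd $m_1$, an element of $\Gamma$ lying over $t$ acts on the transverse plane as a reflection. For even $m_1$ the action is free and the bolt is a Klein bottle. Then $n=jt$, with $j=1$ for B1 and $j=2$ for B2. We also set $j=1$ for G2.

**B3, B4.** The generators are $(y_1+L_1,-y_2,-y_3)$, $(y_1,y_2,y_3+L_3)$, and either $(y_1,y_2+L_2,-y_3)$ or $(y_1,y_2+L_2,L_3/2-y_3)$. Only the three axes are invariant. The first generator has a fixed point transverse to $y_1$, and the last has a fixed line transverse to $y_2$. The $y_3$ circle gives the only filling, with a Klein bottle as bolt.

**G3–G6.** Every invariant direction is the axis of a screw motion, so there is no smooth filling.

The invariant measure $d\mu$ on shapes is the Haar measure for G1. For G2, B1 and B2 it is the hyperbolic measure on the shape of $\Lambda$ times $d\ln(\mathrm{area}\,\Lambda/L^2)$. For B3 and B4 it is flat in the logarithms of the length ratios. Factors of finite volume are normalized to one.

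### 2.2 Slow-roll solutions

Every filling has the local form

$$ds^2=-dt^2+b(t)^2d\theta^2+a(t)^2d\vec y_\perp^{\,2},$$

with $b\simeq t$, $a\to1$ and $\phi\to\phi_*=\phi(x_*)$ as $t\to0$. Put $v=ba^2$, $h=\dot a/a$ and $\sigma=\dot b/b-h$. The field equations with this initial condition are

$$(vh)^{\cdot}=vV,\qquad v\sigma=1,\qquad(v\dot\phi)^\cdot=-vV_\phi,\qquad3h^2+2\sigma h=V+\tfrac12\dot\phi^2 . \tag{2.2}$$

We use $\tau=\ln a$ as time, with a prime for $d/d\tau$, and define

$$w=vh,\qquad u=-x',\qquad q=(u-1)w,\qquad g=\frac{\eta}{2(3-\epsilon)} .$$

Then $\dot\phi=\sqrt{2\epsilon}\,uh$ and $V_\phi=-\sqrt{2\epsilon}\,(1-g)V$. The scalar equation becomes $(uw)'-\frac12\eta u^2w=(1-g)w'$, and (2.2) reduces to

$$w'=(3-\epsilon u^2)w+2,\qquad q'=g\,[3(u+1)q-2],\qquad w(0)=q(0)=0 . \tag{2.3}$$

We need solutions for complex $x_*$, with estimates that do not degrade when inflation is long. Take $\mathrm{Re}\,x_*>5$ and $|\mathrm{Im}\,x_*|<4$. Let $\xi=x_*-x$, so that $d\tau=d\xi/u$. We work on the domain

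$$\Omega=\{|\xi|<1\}\cup\{|\arg\xi|<\pi/4,\ x_*-\xi\in\Sigma\}.$$

It is star-shaped about $0$ and contains the reheating point $\xi=x_*$. For a given function $u$, the solution of (2.3) is $w=e^\Phi J$, with

$$\Phi=\int_0^\xi(3-\epsilon u^2)\frac{d\tilde\xi}u,\qquad J=2\int_0^\xi e^{-\Phi}\frac{d\tilde\xi}u,\qquad q=-2\int_0^\xi\frac gu\,\exp\Big(\int_{\tilde\xi}^\xi\frac{3g(u+1)}u\Big)d\tilde\xi .$$

It remains to find a fixed point of the map $T:u\mapsto1+q/w$.

Let $u$ be holomorphic on $\Omega$ with $\sup|u-1|<\rho$, where $\rho\geq\delta$ is a small absolute constant. Integrating along rays gives $\Phi=3\xi(1+O(\rho))$. In the sector this implies $\mathrm{Re}\,\Phi\ge2|\xi|$, because $3\cos\frac\pi4>2$. Hence

$$J=\tfrac23(1-e^{-3\xi})+O\big(\rho\min(1,|\xi|)\big),\qquad|w|\ge c\min(1,|\xi|)\,e^{2|\xi|},\qquad|q|=O\big(\delta|\xi|e^{O(\delta)|\xi|}\big).$$

It follows that $Tu-1=O(\delta e^{-|\xi|})$. So $T$ maps the ball of radius $\rho$ holomorphically into a ball of radius $O(\delta)$. By Cauchy's estimate it is a contraction on the ball of radius $\rho/2$.

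The fixed point is holomorphic in $x_*$, since the iterates are and they converge uniformly. It satisfies

$$u=1+O(\delta e^{-|\xi|}),\qquad\tau=\xi+O(\delta),\qquad J=\tfrac23(1-e^{-3\xi})+O(\delta). \tag{2.4}$$

To recover the metric, we set

$$a=e^\tau,\qquad b^2=\frac{2J}{V_*}\,a^2,\qquad h=\frac w{ba^2},\qquad dt=\frac{d\tau}h, \tag{2.5}$$

where $V_*=V(\phi_*)$. Then $(\ln(b/a))'=1/w$, which is the equation $v\sigma=1$.

The scalar equation gives $(\epsilon u^2)'w=2\epsilon u(1-g-u)w'$, and we also have $(\ln V)'=-2\epsilon u(1-g)$. Differentiating the first equation in (2.3) therefore gives

$$(\ln(w'/V))'=3+\epsilon u^2=6-\Phi' .$$

This integrates to $v^2=ww'/V$, that is, $h^2=Vw/w'$. With this relation, (2.3) is equivalent to the remaining equations in (2.2).

## 3 The Hartle-Hawking wavefunction

### 3.1 No-boundary saddles

Near the bolt, $b^2$, $a$ and $\phi$ are holomorphic in $t^2$, with $b^2=t^2+O(t^4)$. The complex geometry along the segment from $\xi=0$ to $\xi=x_*$ is therefore smooth if $\theta$ has period $2\pi i$.

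At the end of the segment $\phi=\phi_r$ is real. The circle has real length $\beta$ if

$$\ell\equiv\ln b_r=\ln\frac\beta{2\pi}-\frac{i\pi}2 . \tag{3.1}$$

The sign selects the Bunch-Davies branch, as on the sphere [2]. The transverse boundary metric is matched by rescaling $\vec y_\perp$.

For $\mathrm{Re}\,x_*>x_0-2$, equations (2.4) and (2.5) give

$$\ell=x_*-\ln\tfrac32H(x_*)+O(\delta),\qquad\tau_r=x_*+O(\delta).$$

By Cauchy's estimate, $d\ell/dx_*$ and $d\tau_r/dx_*$ both equal $1+O(\delta)$ on the convex region $\mathrm{Re}\,x_*>x_0-1$, $|\mathrm{Im}\,x_*|<3$. In particular $\ell$ is injective there.

Define the real number $x_\beta$ by $\beta=4\pi e^{x_\beta}/3H(x_\beta)$. For $x_\beta\ge x_0$, Rouché's theorem gives exactly one solution of (3.1) in this region:

$$x_*=x_\beta-\frac{i\pi}2+O(\delta),\qquad a_r=-i\,\frac{3H(x_\beta)\beta}{4\pi}\,\big(1+O(\delta)\big). \tag{3.2}$$

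Each filling of a given boundary thus has its own $\phi_*$. Longer circles start higher on the potential.

We measure lengths on the bolt by their absolute values, which are the transverse boundary lengths divided by $|a_r|$. The bolt area obeys

$$A=\frac{\mathcal V}{\beta|a_r|^2}=\frac{3H(x_\beta)}{4\pi}\,\mathcal V e^{-3x_\beta}\big(1+O(\delta)\big),\qquad\frac{\partial\ln A}{\partial\ln\beta}\Big|_{\mathcal V}=-3+O(\delta). \tag{3.3}$$

We now compute the action. On shell the bulk Lagrangian equals $V$, and $\int vV\,dt=vh$. Adding the boundary term gives $S=-\mathcal Vs(\ell)$, where $s=2h_r+\sigma_r$.

At fixed transverse metric, the Hamilton-Jacobi relation is $\partial S/\partial\ln\beta=-2\mathcal Vh_r$. Since $\mathcal V\propto\beta$, this says that $ds/d\ell=-\sigma_r$.

As $\mathrm{Re}\,\ell\to\infty$ we have $u_r\to1$ and $w_r\to\infty$, so $s\to2H_r$. Moreover

$$\sigma_r=\frac{2J_r}{V_*}\,e^{-3\ell}=\frac{4e^{-3\ell}}{9H(x_*)^2}\big(1+O(\delta)\big),$$

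and $d\ln H(x_*)/d\ell=O(\delta)$. Integrating from $\ell$ to $\ell+\infty$ gives $s-2H_r=\frac13\sigma_r(1+O(\delta))$. Finally, $\mathcal V\sigma_r=2\pi i\mathcal V/\beta a_r^2$, so

$$e^{iS}=e^{-2iH_r\mathcal V}e^{-I},\qquad I=\frac{2\pi}3A\,\big(1+O(\delta)\big)=\frac{32\pi^3}{27H(x_\beta)^2}\frac{\mathcal V}{\beta^3}\big(1+O(\delta)\big). \tag{3.4}$$

The phase is common to all fillings, and we drop it.

For constant $H$, (3.4) gives $I=4\pi^2\mathcal V/27GH^2\beta^3$, which matches the free energy of the AdS soliton [17]. This is half the value used in [3], a difference that affects only the normalization.

### 3.2 Sum over fillings

Probabilities are given by the flux of the Wheeler-DeWitt current through $\phi=\phi_r$ [18]. At WKB order this flux is constant along each family of solutions. The squared prefactor of a saddle is therefore a measure on the data at the bolt, transported to the boundary.

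We write this measure as $f^2\,d\ln A\,d\phi_*\,d\nu$. Here $d\nu$ is the invariant measure on the shape of the bolt and on the twist angles of the circle over it. These shapes and angles are the same at the bolt and at the boundary.

Define $Y=\mathcal V/\beta^3$ for G1, $Y=\mathrm{area}\,\Lambda/|t|^2$ for the fillings labelled by $t\in\Lambda$, and $Y=1$ for the isolated fillings. In Iwasawa coordinates adapted to $n$, the invariant measure contains $dY/Y^2$ in the first two cases. So in every case

$$d\mathcal N\,d\mu\propto Y^{-1}\,d\ln\beta\;d\ln(\mathcal V/\beta)\;d\nu .$$

Both $\phi_*$ and $\ln A-\ln(\mathcal V/\beta)$ depend on $\beta$ alone, so the Jacobian from bolt to boundary is $d\phi_*/d\ell$. Absorbing constants into $f$, we are led to the state

$$\Psi_M=\sum_n\psi_n,\qquad\psi_n=f_n\,\Big(-Y_n\frac{d\phi_*}{d\ell}\Big)^{1/2}e^{-I_n},\qquad P_M(\mathcal N)=\int d\mu\,|\Psi_M|^2 . \tag{3.5}$$

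The sum runs over the fillings that inflate, meaning those with $x_\beta\ge x_0$. By (3.2), $-d\phi_*/d\ell=\sqrt{2\epsilon(x_\beta)}\,(1+O(\delta))$. The factor $Y^{1/2}$ is the factor $\det(z)^{1/2}$ of [3, 9], obtained here from current conservation.

The function $f$ represents unknown short-distance physics. The potential drops out of (2.2) as $t\to0$, which motivates taking $f$ independent of $\phi_*$ and of the model. We allow any nonnegative $C^1$ function, not identically zero, that grows at most polynomially together with its first derivatives. It must satisfy two further conditions, for some cutoff length $l_0$:

- On a torus, $f$ depends only on $A$ and vanishes for $A<l_0^2$.
- On a Klein bottle with sides $l_1,l_2$, it vanishes if either side is shorter than $l_0$.

From now on, implied constants may depend on $f$. By (3.3), the cutoff bounds $\beta$ from above, so the sum (3.5) is finite. Equation (3.5) is our definition of the state, and what follows is deduced from it.

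## 4 The size of the universe

We first recall how lattice sums average over shapes. Let $\Theta=\sum_nF(Y_n)$ run over one of the infinite families, with $F$ bounded and of compact support in $(0,\infty)$. Averaging over the shape of the lattice gives

$$\langle\Theta\rangle=\kappa\int_0^\infty F\,\frac{dY}{Y^2},\qquad\langle|\Theta|^2\rangle-|\langle\Theta\rangle|^2\le2\kappa\int_0^\infty|F|^2\frac{dY}{Y^2}. \tag{4.1}$$

For G1, $\kappa=2\pi/3\zeta(3)$. These are then the formulas of Siegel [14] and Rogers [15, Theorem 5] for primitive vectors, and the second holds as an equality with $\kappa$ in place of $2\kappa$.

For G2, $\Theta$ is an incomplete Eisenstein series of $\mathrm{SL}(2,\mathbb Z)$, and $\kappa=3/\pi$. For B1 and B2 it is one of $\Gamma_0(2)$, and $\kappa=1/\pi$. In both cases the mean follows by unfolding.

For the variance, $\Theta$ is orthogonal to cusp forms, and the only residual eigenfunction of these groups is the constant [19]. The overlap of $\Theta$ with the Eisenstein series of a cusp $\mathfrak b$ at $\frac12+i\omega$ is

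$$\delta_{\mathfrak b\infty}\hat F(\omega)+\bar\varphi_{\mathfrak b\infty}\hat F(-\omega),\qquad\hat F(\omega)=\int F\,Y^{-3/2-i\omega}\,dY .$$

The scattering matrix $\varphi$ is unitary, so Plancherel's formula gives the bound in (4.1).

These formulas also show why a cutoff is needed. The analytically continued torus sum of [9, eq. (1.6)] has $F=Y^{1/2}(e^{-C_*Y}-1)$. This function has a fixed sign, so Rogers' formula applies by monotone convergence. Its mean, $-2\kappa\sqrt{\pi C_*}$, is the constant term of [3]. However, its variance $\kappa\int(1-e^{-C_*Y})^2dY/Y$ is infinite.

We now apply (4.1) to our state. Define $x_{\mathcal N}$ by

$$\mathcal V\,H(x_{\mathcal N})\,e^{-3x_{\mathcal N}}=2,\qquad\text{so that}\qquad\frac{dx_{\mathcal N}}{d\mathcal N}=\frac3{3-\epsilon}. \tag{4.2}$$

By (3.3) and (3.4), this is where the fillings with $I\approx1$ start. Write $H_{\mathcal N}$ and $\epsilon_{\mathcal N}$ for the values at this point, and put $\gamma=3H_{\mathcal N}/4\pi$. We assume $x_{\mathcal N}\ge2x_0$ and $H_{\mathcal N}\le1$.

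Let $\simeq$ denote equality up to a factor $e^{O(\delta(1+|\ln A|))}$. Equation (3.3) gives $|x_\beta-x_{\mathcal N}|=O(1+|\ln A|)$. By (2.1) and (3.2), it follows that

$$H(x_\beta)\simeq H_{\mathcal N},\qquad\epsilon(x_\beta)\simeq\epsilon_{\mathcal N},\qquad|a_r|\simeq\gamma\beta .$$

In the integrals below $A\ge l_0^2$, the function $f$ and its derivatives are polynomially bounded, and $\mathrm{Re}\,I\ge A$. Replacing $\simeq$ by equality, and $I$ by $2\pi A/3$, therefore changes each integral by $O(\delta)$. The omitted range $x_\beta<x_0$ has $A\ge c\,\delta^{-2}$, so including it also costs $O(\delta)$.

**Rank three.** At fixed $\mathcal N$, the amplitude $\psi_n$ is a function of $Y_n$ alone. We have $Y\simeq\gamma^2A$ and $d\ln Y=(1+O(\delta))\,d\ln A$. So (4.1) gives

$$\langle\Psi\rangle=\frac{\kappa\,(2\epsilon_{\mathcal N})^{1/4}}{\gamma}\,\big(m_3+O(\delta)\big),\qquad m_3=\int A^{-3/2}f(A)\,e^{-2\pi A/3}\,dA>0 .$$

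In the variance the powers of $Y$ cancel, leaving $O(\sqrt{\epsilon_{\mathcal N}})$. Therefore

$$P_{\rm G1}=\Big(\frac{4\pi\kappa m_3}3\Big)^2\,\frac{\sqrt{2\epsilon_{\mathcal N}}}{H_{\mathcal N}^2}\,\big[1+O(\delta+H_{\mathcal N}^2)\big]. \tag{4.3}$$

**Rank two.** The transverse lengths on the boundary are $\mathrm{area}\,\Lambda/|t|=Y\beta/j$ and $L/j$. Dividing them by $|a_r|$ gives the sides $l_1,l_2$ of the bolt, and we find

$$Y\simeq j\gamma\,l_1,\qquad\frac{l_1}{l_2^2}\simeq k\equiv j^3\gamma\,\frac{\mathrm{area}\,\Lambda}{L^2}.$$

The number $k$ is the same for all fillings, and $d\ln k$ is the measure on the aspect ratio. At fixed $\mathcal N$ and $k$, the amplitude is again a function of $Y_n$, with $d\ln Y=(1+O(\delta))\,d\ln l_1$. Averaging over the shape of $\Lambda$ gives

$$\langle\Psi\rangle=\frac{\kappa\,(2\epsilon_{\mathcal N})^{1/4}}{\sqrt{j\gamma}}\big(m_2(k)+O(\delta)\big),\qquad m_2(k)=\int l^{-3/2}f\big(l,\sqrt{l/k}\big)\,e^{-\frac{2\pi}3\sqrt{l^3/k}}\,dl .$$

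The variance is $O(\sqrt{\epsilon_{\mathcal N}})$, as before.

The conditions $l_1,l_2\ge l_0$ force $A\ge c\max(k,1/k)^c$. Hence $m_2$, its error term and the variance all decay faster than any power as $k\to0$ or $k\to\infty$. We may therefore integrate over $\ln k$, and the family contributes

$$\frac{4\pi\kappa^2}{3j}\int m_2(k)^2\,\frac{dk}k\;\cdot\;\frac{\sqrt{2\epsilon_{\mathcal N}}}{H_{\mathcal N}}\,\big[1+O(\delta+H_{\mathcal N})\big]. \tag{4.4}$$

**Isolated fillings.** Here $Y=1$, and at fixed $\mathcal N$ we have $d\mu\propto(1+O(\delta))\,d\ln A\,d\nu$. The squared norm of the filling is proportional to

$$\sqrt{2\epsilon_{\mathcal N}}\int f^2e^{-4\pi A/3}\,d\ln A\,d\nu\;\big[1+O(\delta)\big]. \tag{4.5}$$

The integral is finite, because the shapes of tori have finite volume and both sides of a Klein bottle are cut off.

This is the full answer for B3 and B4. For B1 and B2, the Cauchy-Schwarz inequality shows that the extra filling changes (4.4) by a relative amount $O(H_{\mathcal N}^{1/2})$.

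Combining the three cases, we obtain

$$\boxed{\,P_M(\mathcal N)=K_M\,\sqrt{2\epsilon_{\mathcal N}}\;H_{\mathcal N}^{\,1-r}\,\big[1+O(\delta+H_{\mathcal N}^{1/2})\big]\,} \tag{4.6}$$

with $K_M>0$ given by (4.3)–(4.5). For $\phi=\phi(x_{\mathcal N})$ we have $|d\phi|=\sqrt{2\epsilon_{\mathcal N}}\,(1+O(\delta))\,d\mathcal N$, so this is (1.2). At leading order the regulator enters only through $K_M$, and it drops out of the normalized distribution of $\mathcal N$.

One could also cut off degenerate shapes of a toroidal bolt, by multiplying $f$ with a function of the shape valued in $[0,1]$. Unfolding then gives the same mean with a smaller $m_3$, while $|\Psi|\le\sum|\psi_n|$ gives an upper bound. So $P_{\rm G1}$ stays between two constant multiples of (4.3).

Two consequences follow at once. First, at every size,

$$\frac{P_M(\mathcal N)}{P_{\rm G1}(\mathcal N)}=\frac{K_M}{K_{\rm G1}}\,H_{\mathcal N}^{\,3-r}\,\big[1+O(\delta+H_{\mathcal N}^{1/2})\big]. \tag{4.7}$$

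On CMB scales $H\lesssim2\cdot10^{-5}$ [20]. Up to the model-independent constants $K_M$, the spaces G2, B1 and B2 are suppressed by this factor, and B3 and B4 by its square.

Second, for constant $\epsilon$ the distribution is exponential, with rate $3(r-1)\epsilon/(3-\epsilon)$. We neglect the far tail where $H$ approaches $1$. For $\epsilon\le2\cdot10^{-3}$, the torus then gives the values of [3]: a mean of at least about $250$, and a probability of at least about $79\%$ for $60$ or more $e$-folds. For G2, B1 and B2 these become $500$ and $89\%$. For B3 and B4 no size is preferred.

## 5 Relation to the CMB

At leading order in slow roll, the primordial spectra are $\mathcal P_\zeta=H^2/8\pi^2\epsilon$ and $\mathcal P_T=2H^2/\pi^2$. Equation (4.6) can thus be written without reference to a potential:

$$P_M(\mathcal N)\propto\mathcal P_\zeta^{-1/2}\,\mathcal P_T^{\,1-r/2}. \tag{5.1}$$

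The spectra are evaluated at $x_{\mathcal N}$. For $H\sim10^{-5}$ and nearly constant, (4.2) gives $x_{\mathcal N}\approx\mathcal N+7$.

Using $1-n_s=2\epsilon-\eta$ and $r_T=16\epsilon$, the right side of (5.1) decays in $x$ at the rate

$$\lambda(x)=\frac{1-n_s}2+\frac{r-2}{16}\,r_T . \tag{5.2}$$

This gives a bound for a whole class of models. Restrict to a range $\mathcal N_0\le\mathcal N\le\mathcal N_1$ in which (4.6) applies, $H\le H_1\ll1$, and $3\lambda/(3-\epsilon)\le\lambda_0$.

The leading term of (4.6), multiplied by $e^{\lambda_0\mathcal N}$, is then nondecreasing. The normalized distribution therefore dominates the truncated exponential one:

$$\mathrm{Prob}(\mathcal N<\mathcal N_0+\Delta)\le\big[1+O(\delta+H_1^{1/2})\big]\,\frac{1-e^{-\lambda_0\Delta}}{1-e^{-\lambda_0(\mathcal N_1-\mathcal N_0)}} . \tag{5.3}$$

We have not computed the constants in the error terms, so the following numbers are leading-order slow-roll values. With $n_s=0.965$ and $r_T<0.036$ [20], the torus has $\lambda\approx0.018$–$0.020$ near CMB scales.

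Take $\mathcal N_0\approx60$, corresponding to the present horizon. Suppose that slow roll extends well beyond this, and that $\lambda$ does not grow on larger scales. A torus larger than our horizon then has probability at most about $2\%$ of lying within one $e$-fold of it.

The observed tilt thus gives a local decay length of about $50$ $e$-folds. The value $250$ in (1.1) reflects the nearly scale-invariant spectrum, $n_s=1-2\epsilon$, of the exponential potential.

The far tail depends on the running of the tilt:

- For a hilltop with negligible $\epsilon$, the distribution is exponential, and the mean of $\mathcal N-\mathcal N_0$ is $2/(1-n_s)\approx57$.
- For a plateau, $H$ is bounded and $P_M\propto1/(x_{\mathcal N}+x_1)$ at large $\mathcal N$, for every $r$. This is not normalizable, so the size is limited by the extent of the plateau. Ending it where $\mathcal P_\zeta\sim1$, about $10^6$ $e$-folds before reheating, gives a median $\mathcal N\sim10^4$.

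## 6 Discussion

The exponent in (1.2) has a geometric origin. The sum is dominated by bolts of Planckian size, and the number of such fillings grows like $H^{1-r}$. Each has an amplitude of order $H^{(r-1)/2}$, and they add coherently. This is why the unknown function $f$ affects only the constants, and why the manifold with the most fillings is the most probable.

Our result shares the physical limitations of [3]. The saddles violate the Kontsevich-Segal-Witten criterion [21], because the metric on the bolt is close to negative definite. Whether such saddles contribute depends on the integration contour [8].

We have also compared only flat topologies with homogeneous fillings. The norm of the sphere does not vanish once the inflaton rolls [11], so excluding the sphere requires a separate argument.

Finally, we have not included the determinants of inhomogeneous modes. A slowly varying factor $R(\phi_*)$ in the amplitude would simply multiply (4.6) by $|R|^2$. The Casimir energy [22] need not be of this form. It need not be small either, since the dominant fillings begin with spatial sections far smaller than the Hubble length. Computing its effect on these saddles is the main step needed to take (1.2) beyond mini-superspace.

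## References

[1] J. B. Hartle and S. W. Hawking, Phys. Rev. D 28 (1983) 2960.

[2] J. Maldacena, *Comments on the no boundary wavefunction and slow roll inflation*, arXiv:2403.10510.

[3] V. Godet, *Inflation and topology from the no-boundary state*, arXiv:2605.05317.

[4] J. A. Wolf, *Spaces of Constant Curvature*, §3.5.

[5] A. Castro and A. Maloney, *The wave function of quantum de Sitter*, arXiv:1209.5757.

[6] S. Banerjee et al., *Topology of future infinity in dS/CFT*, arXiv:1306.6629.

[7] G. J. Turiaci and C.-H. Wu, *The wavefunction of a quantum $S^1\times S^2$ universe*, arXiv:2503.14639.

[8] J. Cotler, P. Dhivakar, W. Harvey, V. Ivo and K. Jensen, *Runaways in the no-boundary wavefunction*, arXiv:2610.23743.

[9] V. Godet, *Möbius randomness in the Hartle-Hawking state*, arXiv:2505.03068.

[10] O. Janssen, *Slow-roll approximation in quantum cosmology*, arXiv:2009.06282.

[11] J. Cotler, V. Ivo and J. Maldacena, *Logarithmic gravity from a very slow roll limit of inflation*, arXiv:2609.38052.

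[12] J. H. Conway and J. P. Rossetti, *Describing the platycosms*, arXiv:math/0311476.

[13] M. T. Anderson, *Dehn filling and Einstein metrics in higher dimensions*, arXiv:math/0303260.

[14] C. L. Siegel, Ann. Math. 46 (1945) 340.

[15] C. A. Rogers, Acta Math. 94 (1955) 249.

[16] D. S. Salopek and J. R. Bond, Phys. Rev. D 42 (1990) 3936.

[17] G. T. Horowitz and R. C. Myers, arXiv:hep-th/9808079.

[18] A. Vilenkin, Phys. Rev. D 39 (1989) 1116.

[19] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., AMS (2002), chapters 6, 7 and 11.

[20] Planck collaboration, arXiv:1807.06211; BICEP/Keck collaboration, arXiv:2110.00483.

[21] M. Kontsevich and G. Segal, arXiv:2105.10161; E. Witten, arXiv:2111.06514.

[22] Ya. B. Zeldovich and A. A. Starobinsky, Sov. Astron. Lett. 10 (1984) 135; A. H. Guth and A. Vilenkin, arXiv:2508.08747.
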